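\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HN}{\mathbb H^N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[The sharp threshold between decay and blow-up]{The sharp threshold between decay and blow-up for the porous medium equation with reaction on negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=\Delta(u^m)+u^p$ with $p>m>1$. On an arbitrary manifold, if a bounded datum gives a global solution, then every smaller multiple of it gives a solution that decays at least like $t^{-1/(p-1)}$, with an explicit constant. This removes the smallness assumption from a theorem of Grillo, Muratori and Punzo on Cartan--Hadamard manifolds. Along each ray of compactly supported data, solutions behave like those of the unforced equation up to the exact amplitude beyond which they blow up in finite time. On hyperbolic space we also study the threshold solution. For subcritical $p/m$ it converges to a ground state, and its free boundary travels $m$ times as far as below the threshold. For critical $p/m$, radially nonincreasing data and dimensions $3,4,5$, it blows up in infinite time.
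\end{abstract}

\maketitle

\section{Introduction}

This paper deals with nonnegative solutions of
\begin{equation}\label{eq1}
\begin{cases}
u_t=\Delta(u^m)+u^p&\text{in }M\times(0,T),\\
u=u_0&\text{in }M\times\{0\},
\end{cases}
\end{equation}
where $M$ is a noncompact Riemannian manifold of dimension $N\ge2$ and $u_0\ge0$ is bounded. Throughout, $p>m>1$ and $q:=p/m$. We call $q$ \emph{subcritical} if $(N-2)q<N+2$, and \emph{critical} if equality holds.

The main geometric setting is a Cartan--Hadamard manifold whose radial Ricci curvature from a pole $o$ satisfies
\begin{equation}\label{ric}
\operatorname{Ric}_o\le-(N-1)h^2\qquad\text{for some }h>0 .
\end{equation}
The model case is the hyperbolic space $\HN$. There, compactly supported solutions of the unforced equation
\begin{equation}\label{pme}
u_t=\Delta(u^m)
\end{equation}
have size $(\log t/t)^{1/(m-1)}$, and their support has radius of order $\log t$; see \cite{VazH}, and \cite{GMV} for other manifolds. We ask how large the datum can be before the reaction changes this behaviour.

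\smallskip
\noindent\textbf{Earlier results on negatively curved manifolds.}
\begin{itemize}
\item Grillo, Muratori and Punzo \cite[Theorem 3.1]{GMP} proved that, under \eqref{ric}, sufficiently small compactly supported data give global solutions with the decay and propagation rates of \eqref{pme}. For wider classes of small data they found weaker bounds, and left open whether those bounds are ever optimal.
\item Under a lower Ricci bound, sufficiently large data blow up in finite time \cite[Theorem 3.2]{GMP}.
\item Grillo, Meglioli and Punzo \cite[Theorem 2.5]{GMeP2} proved global existence when the Sobolev and Poincar\'e inequalities hold and $\|u_0\|_{pN/2}$ is small. See \cite{MOP} for doubly nonlinear diffusion, and \cite{GMeP1} for $p<m$.
\end{itemize}
These results say nothing about data between the small and the large ones.

\smallskip
\noindent\textbf{Threshold results in the Euclidean case.}
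\begin{itemize}
\item For $m=1$, solutions at and below the threshold are described in \cite{Kaw,PQ}. Boundedness below the threshold can be obtained by composing a solution with a concave function, an idea of \cite{BCMR}; see Quittner and Souplet \cite{QS} for recent results.
\item Threshold solutions, also for $m>1$, were studied in \cite{NST}, and bounds for global solutions in bounded domains in \cite{Fi}. Galaktionov and V\'azquez \cite{GV} treated radial solutions with critical and supercritical exponents.
\end{itemize}

\smallskip
\noindent\textbf{The results of this paper.}
\begin{itemize}
\item (Theorem \ref{A}) On any manifold and for every $p>m$, if $u_0$ gives a global solution and $\theta<1$, then the solution with datum $\theta u_0$ is at most $C(m,p,\theta)\,t^{-1/(p-1)}$.
\item (Theorem \ref{B}) Under \eqref{ric}, each ray $\{\lambda u_0\}$ of compactly supported data has a threshold $\lambda^*$. The best bound of \cite[Theorem 3.1]{GMP} holds for \emph{all} $\lambda<\lambda^*$, with constants that are sharp on $\HN$. It fails for $\lambda=\lambda^*$, and blow-up occurs for $\lambda>\lambda^*$. The weaker bounds of \cite{GMP} are never optimal.
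\item (Theorem \ref{C}) On $\HN$, for subcritical $q$, the threshold solution converges to one ground state. We locate its free boundary up to a bounded error.
\item (Theorem \ref{D}) On $\HN$, for critical $q$, the threshold solution is unbounded. For $N\le5$ and radially nonincreasing data it is also global. So blow-up in infinite time, found in \cite{GMP} for $p<m$, occurs for $p>m$ as well.
\end{itemize}

When $m>1$, composition with a concave function produces an error proportional to $u_t$, which has no sign. The B\'enilan--Crandall argument \cite{BC} does not control this error, because for $p>m$ the scaling goes the wrong way. Our main tool is instead a pointwise lower bound for the derivative of the solution with respect to the coefficient of the reaction (Proposition \ref{key}).

Two questions remain open here. We do not know whether the comparison \eqref{comp} with the unforced flow holds without the decay assumption \eqref{free}. For critical $q$, we do not decide whether the threshold solution is global when $N\ge6$ or when the datum is not radially nonincreasing.

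Section 2 fixes the notation and lists the known facts we use. The theorems are stated in Section 3. Section 4 contains the differential inequality and the barriers, and Section 5 the proofs.

\section{Preliminaries}

\subsection{Notation and Laplacian comparison}
Integrals and norms $\|\cdot\|_s$ refer to the Riemannian measure. We write $r=d(\cdot,o)$ and $B_R=\{r<R\}$. We always set $v:=u^m$, and $c,C$ denote positive constants that may change from line to line. Our geometric assumption, when we make one, is
\begin{equation}\label{H}
M\text{ is a Cartan--Hadamard manifold and }\Delta r\ge\nu>0\text{ in }M\setminus\{o\}.
\end{equation}
On a Cartan--Hadamard manifold $\nabla^2r\ge0$, so the Riccati equation gives $\partial_r\Delta r\ge-(\Delta r)^2-\operatorname{Ric}_o$. Hence \eqref{ric} implies \eqref{H} with $\nu=h\sqrt{N-1}$. On $\HN$ we take $\nu=N-1$.

\subsection{Local existence and comparison}
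Solutions are understood in the very weak sense of \cite[Section 2.4]{GMP}. Exhaust $M$ by smooth relatively compact domains $\Omega_j$. The solutions in $\Omega_j$ with zero boundary values increase to the \emph{minimal} solution of \eqref{eq1}, and this is the solution we consider. Let $T(u_0)$ be the supremum of the times up to which it is bounded. By comparison with $x'=x^p$, a solution bounded by $K$ at some time stays below $2K$ for a further time depending only on $K$ and $p$.

The minimal solution of \eqref{pme} is denoted by $S(t)u_0$. Its mass does not increase, and (see \cite{BC,Vaz07})
\begin{equation}\label{bc}
S(t)(ku_0)=kS(k^{m-1}t)u_0,\qquad t\mapsto t^{\frac1{m-1}}S(t)u_0\ \text{ is nondecreasing}.
\end{equation}
We use the following standard facts on bounded domains \cite{ACP,DiB,LS,Vaz07}.
\begin{enumerate}[(P1)]
\item Bounded sub- and supersolutions obey the comparison principle if the source is locally Lipschitz in $u$.
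\item Bounded families of solutions are equicontinuous in the interior, and up to any part of the parabolic boundary where their data are equicontinuous. Solutions are smooth where they are positive.
\item Set
\[
E(v)=\frac12\int|\nabla v|^2-\frac1{q+1}\int v^{q+1},\qquad
D(t)=\frac{4m}{(m+1)^2}\big\|\partial_tu^{\frac{m+1}2}\big\|_2^2=m\int_{\{u>0\}}u^{m-1}u_t^2 .
\]
Solutions with zero boundary values satisfy, for $0<s<t$ and for a.e.\ $t$ respectively,
\begin{equation}\label{en}
E(v(t))+\int_s^tD\le E(v(s)),\qquad \frac{d}{dt}\int\frac{u^{m+1}}{m+1}=\int v^{q+1}-\int|\nabla v|^2 .
\end{equation}
\end{enumerate}
These facts apply in particular to compactly supported solutions on $M$.

\subsection{Ground states on hyperbolic space}\label{ground}
Let $N\ge3$, and consider positive solutions in $H^1(\HN)$ of
\begin{equation}\label{ell}
-\Delta W=W^q .
\end{equation}
By Mancini and Sandeep \cite{MS}, there are none if $q$ is critical. If $q$ is subcritical, they are exactly the translates $U_\xi=U(d(\cdot,\xi))$, $\xi\in\HN$, of one decreasing profile, and they minimize $\|\nabla\phi\|_2/\|\phi\|_{q+1}$. Moreover $U(r)\asymp e^{-\nu r}$, see \cite{BGGV}.

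By Ganguly and Sandeep \cite{GaS}, the kernel in $H^1$ of the form
\[
Q(\phi,\psi)=\int\nabla\phi\cdot\nabla\psi-q\int U_\xi^{q-1}\phi\psi
\]
is spanned by the derivatives of $U_\xi$ with respect to $\xi$. Minimality gives $Q(\phi,\phi)\ge0$ whenever $\int U_\xi^q\phi=0$. Also $Q(\phi,U_\xi)=(1-q)\int U_\xi^q\phi$, and $(-\Delta)^{-1}U_\xi^{q-1}$ is compact on $H^1$. The spectral theorem therefore gives (compare \cite{BGKM})
\begin{equation}\label{coer}
\|\nabla\phi\|_2^2\le C\big(|Q(\phi,\phi)|+Q(\phi,U_\xi)^2\big)
\end{equation}
for all $\phi$ orthogonal to the kernel in the product $\int\nabla\phi\cdot\nabla\psi$.

\section{Statements of the main results}

For a given $u_0$, we write $u_\lambda$ for the solution with datum $\lambda u_0$, and $T_\lambda=T(\lambda u_0)$. The first theorem needs no assumption on curvature, completeness or symmetry.

\begin{thm}\label{A}
Let $M$ be any noncompact Riemannian manifold, $0\le u_0\in L^\infty(M)$ and $\theta\in(0,1)$.
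\begin{enumerate}[(i)]
\item For $0<t<\theta^{1-m}T(u_0)$ the solution $u_\theta$ exists and satisfies
\begin{equation}\label{univ}
t\,\|u_\theta(t)\|_\infty^{p-1}\le\Big(1-\theta^{\frac{(m-1)(p-m)}p}\Big)^{-\frac p{p-m}} .
\end{equation}
\item Suppose that $T(u_0)=\infty$ and that
\begin{equation}\label{free}
\|S(t)u_0\|_\infty=O(t^{-\alpha})\ \text{ as }t\to\infty,\quad\text{for every }\alpha<\tfrac1{m-1}.
\end{equation}
Then there is a constant $K$ such that
\begin{equation}\label{comp}
S(t)(\theta u_0)\le u_\theta(t)\le K\,S(t)(Ku_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{oss}
The power of $t$ in \eqref{univ} is optimal. In $\mathbb R^N$ with $(N-2)q>N+2$, a radial steady state $u_0$ is comparable to $(1+|x|)^{-2/(p-m)}$, and scaling gives $\|S(t)(\theta u_0)\|_\infty\ge ct^{-1/(p-1)}$ for $t\ge1$. Condition \eqref{free} holds in bounded domains. It also holds for integrable data under the Sobolev and Poincar\'e inequalities (see \cite{GM}), which is the geometric setting of \cite[Theorem 2.5]{GMeP2}.
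\end{oss}

The next theorem is the sharp form of \cite[Theorems 3.1 and 3.2]{GMP}.

\begin{thm}\label{B}
Assume \eqref{H}. Let $u_0\ge0$ be bounded, compactly supported and nontrivial. There is $\lambda^*\in(0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item If $0<\lambda<\lambda^*$, then $u_\lambda$ is global and satisfies \eqref{comp} with $\theta=\lambda$. Moreover, for some $b>0$ and some function $\epsilon(t)\to0$,
\begin{equation}\label{cone}
u_\lambda(x,t)^{m-1}\le\frac{1+\epsilon(t)}{m\nu t}\left(\frac{\log t}{(m-1)\nu}+b-r(x)\right)_+\qquad\text{for }t\ge1 .
\end{equation}
\item If $\lambda>\lambda^*$, then $u_\lambda$ blows up in finite time.
\item Either $T_{\lambda^*}<\infty$ or $\limsup_{t\to\infty}\|u_{\lambda^*}(t)\|_\infty>0$. If $q$ is subcritical and the sectional curvatures are bounded below, then $u_{\lambda^*}$ is global and bounded.
\end{enumerate}
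\end{thm}

\begin{oss}
It follows that a solution with compactly supported datum which tends to zero uniformly, at any rate, satisfies \eqref{cone}. This answers the question in \cite{GMP} about the weaker bounds. On $\HN$, $N\ge3$, the constants $\frac1{m\nu}$ and $\frac1{(m-1)\nu}$ are those of the unforced flow \cite{VazH}, so they are sharp by the lower bound in \eqref{comp}.
\end{oss}

On hyperbolic space we can say more about the threshold solution.

\begin{thm}\label{C}
Let $M=\HN$, $N\ge3$, let $q$ be subcritical, and let $u=u_{\lambda^*}$ be as in Theorem \ref{B}. There is $\xi\in\HN$ such that $u(t)^m\to U_\xi$ uniformly as $t\to\infty$. For large $t$,
\begin{equation}\label{rate}
\Big\|u(t)^{\frac{m+1}2}-U_\xi^{\frac{m+1}{2m}}\Big\|_2\le Ct^{-\frac1{2(m-1)}}
\end{equation}
and
\begin{equation}\label{front}
B_{\rho(t)-C}\subset\{u(t)>0\}\subset B_{\rho(t)+C},\qquad \rho(t):=\frac{m\log t}{(m-1)(N-1)} .
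\end{equation}
\end{thm}

\begin{thm}\label{D}
Let $M=\HN$, $N\ge3$, let $q$ be critical, and let $u_{\lambda^*}$ be as in Theorem \ref{B}. Then $\|u_{\lambda^*}(t)\|_\infty\to\infty$ as $t\to T_{\lambda^*}$. If $N\le5$ and $u_0$ is radially nonincreasing, then $T_{\lambda^*}=\infty$.
\end{thm}

\section{A differential inequality and a family of barriers}

\begin{pro}\label{key}
Let $\Omega\Subset M$ be a smooth domain. Let $u(x,t;\mu)$ be smooth and positive on $\overline\Omega\times[0,T]\times(0,1]$ and solve
\[
u_t=\Delta(u^m)+\mu u^p .
\]
Suppose that $u(\cdot,0;\mu)$ does not depend on $\mu$, and that on $\partial\Omega$ the function $u$ equals the solution of $b'=\mu b^p$, $b(0)=\varepsilon>0$. Then, for $\mu<1$,
\begin{equation}\label{keyb}
\sigma:=\mu t\,u^{p-1}\le\big(1-\mu^{\frac{m-1}p}\big)^{-\frac p{p-m}} .
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: a lower bound for $u_t$.} Put $y=\mu\partial_\mu u$, and let
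\[
\cP\phi=\phi_t-\Delta(mu^{m-1}\phi)-p\mu u^{p-1}\phi
\]
be the linearized operator. The equation gives
\begin{equation}\label{lin}
\cP y=\mu u^p,\qquad \cP(tu_t)=u_t,\qquad \cP u=-(m-1)u_t-(p-m)\mu u^p .
\end{equation}
So $z:=u+(p-m)y+(m-1)tu_t$ solves $\cP z=0$. At $t=0$ we have $y=0$ and $z=u$. On $\partial\Omega$ we have $y=tu_t=\sigma u$, because $b$ is a function of $\mu t$. The maximum principle gives $y\ge0$ and $z\ge0$. In terms of $\omega:=1+(p-m)y/u$, this reads
\begin{equation}\label{mbc}
\omega\ge1,\qquad (m-1)\,\frac{tu_t}u\ge-\omega .
\end{equation}

\emph{Step 2: a lower bound for $\omega$.} Let
\[
\cL\phi=\phi_t-mu^{m-1}\Delta\phi-2mu^{-1}\nabla v\cdot\nabla\phi ,
\]
so that $\cP(u\phi)=\phi\,\cP u+u\,\cL\phi$. By \eqref{lin}, $\cP(u\omega)=-(m-1)u_t$. Using \eqref{lin} again and then \eqref{mbc},
\[
\cL\omega=(\omega-1)(m-1)\frac{u_t}u+(p-m)\mu u^{p-1}\omega\ge\frac\omega t\big[(p-m)\sigma+1-\omega\big].
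\]
Direct computation gives
\[
\cL\log\omega=\frac{\cL\omega}\omega+mu^{m-1}|\nabla\log\omega|^2,\qquad
\cL\log u=\mu u^{p-1}-u^{m-1}|\nabla\log v|^2 .
\]
Hence $t\cL\log\omega\ge(p-m)\sigma+1-\omega$ and $t\cL\log\sigma\le1+(p-1)\sigma$.

Take $a=(p-m)/p\in(0,1)$, so that $p-m-a(p-1)=a$. The function $\Psi=\log\omega-a\log\sigma$ satisfies
\[
t\,\cL\Psi\ge a\sigma+1-a-\omega\ge\sigma^a-\omega .
\]
We have $\Psi\to+\infty$ uniformly as $t\to0$. On $\partial\Omega$ we have $\omega=1+(p-m)\sigma\ge\sigma^a$, so $\Psi\ge0$ there. At a negative minimum of $\Psi$ we would have $\cL\Psi\le0$ and $\sigma^a-\omega>0$, which is impossible. Therefore
\begin{equation}\label{sens}
\omega\ge\sigma^a .
\end{equation}

\emph{Step 3: integration in $\mu$.} Fix $x$ and $t>0$, and set $s=\sigma^{-a}$ and $k=(m-1)/p$. We have $\mu\partial_\mu\log\sigma=1+\frac{p-1}{p-m}(\omega-1)$, and $\omega s\ge1$ by \eqref{sens}. Thus
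\[
\mu\partial_\mu s=-as-\frac{p-1}p(\omega s-s)\le ks-\frac{p-1}p\le k(s-1).
\]
So $\mu^{-k}(s-1)$ is nonincreasing in $\mu$, and it is at least $-1$ at $\mu=1$. This gives $s\ge1-\mu^k$, which is \eqref{keyb}.
\end{proof}

The next lemma uses the classical device of rescaling amplitude and time together.

\begin{lem}\label{time}
Let $u$ be the solution with datum $u_0$.
\begin{enumerate}[(a)]
\item Suppose that $\|u(t)\|_\infty^{p-1}\le g(t)$ with $g$ continuous. Put $\Gamma(t)=\exp\int_0^tg$ and $\tau(t)=\int_0^t\Gamma^{m-1}$. Then
\[
S(t)u_0\le u(t)\le\Gamma(t)\,S(\tau(t))u_0 .
\]
\item Suppose that $u\le K$ on $[0,t_1]$, with $t_1<T(u_0)$. For small $\varepsilon>0$, the solution $u_{1+\varepsilon}$ exists up to some time $t_\varepsilon$ at which $u_{1+\varepsilon}(t_\varepsilon)^m\le2u(t_1)^m$. Moreover, in the sense of distributions,
\begin{equation}\label{ut}
(m-1)u_t\ge-\big((p-m)K^{p-1}+t^{-1}\big)u\qquad\text{for }0<t<t_1 .
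\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\Gamma S(\tau)u_0$ solves $w_t=\Delta(w^m)+gw$. The approximations of $u$ in $\Omega_j$ are subsolutions of this equation, and $u$ is a supersolution of \eqref{pme}. Apply (P1).

(b) Now let $\Gamma'=K^{p-1}(\Gamma^p-\Gamma^m)$ with $\Gamma(0)=1+\varepsilon$, and again $\tau=\int_0^t\Gamma^{m-1}$. Then $\Gamma\to1$ uniformly on $[0,t_1]$ as $\varepsilon\to0$. Define $t_\varepsilon\le t_1$ by $\tau(t_\varepsilon)=t_1$. For $t\le t_\varepsilon$, the function $w=\Gamma u(\tau)$ satisfies
\[
w_t-\Delta(w^m)-w^p=\Gamma'u(\tau)-(\Gamma^p-\Gamma^m)u(\tau)^p\ge0 .
\]
Hence $u\le u_{1+\varepsilon}\le w$, and the first claim follows. Differentiating $u\le w$ at $\varepsilon=0$ gives
\[
e^{Bt}u+(m-1)\frac{e^{Bt}-1}Bu_t\ge0,\qquad B=(p-m)K^{p-1}.
\]
Since $B/(1-e^{-Bt})\le B+1/t$, we obtain \eqref{ut}.
\end{proof}

In the variable $P=w^{m-1}$, the equation $w_t=\Delta(w^m)+gw$ becomes
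\begin{equation}\label{press}
P_t=mP\Delta P+\frac m{m-1}|\nabla P|^2+(m-1)gP .
\end{equation}
The barrier $\cC_1$ below is V\'azquez's logarithmic cone \cite{VazH}.

\begin{lem}\label{bar}
Assume \eqref{H}.
\begin{enumerate}[(a)]
\item For $k\ge1$ and $b\in\mathbb R$, the function $\cC_k$ defined by
\[
\cC_k(x,t)^{m-1}=\frac k{m\nu t}\left(\frac{k\log t}{(m-1)\nu}+b-r\right)_+
\]
is a supersolution of $w_t=\Delta(w^m)+\frac{k-1}{(m-1)t}w$.
\item The function $\overline W=(\nu^2/4)^{1/(q-1)}e^{-\nu r/2}$ satisfies $-\Delta\overline W\ge\overline W^{\,q}$.
\item There is $\varepsilon_0>0$ with the following property. Let $u$ be a global solution that has compact support on bounded time intervals. If $\operatorname{supp}u(t_1)\subset B_R$ and $v\le\varepsilon_0$ on $\partial B_R\times[t_1,\infty)$, then $v\le Ce^{-\nu(r-R)}$ for $r\ge R$ and $t\ge t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
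The functions in (a) and (b) are Lipschitz near $o$ when positive there, and $N\ge2$, so the pole contributes no singular term.

(a) Where $P=\cC_k^{m-1}$ is positive, we have
\[
P_t=-\frac Pt+\frac m{m-1}|\nabla P|^2,\qquad mP\Delta P\le-\frac{kP}t .
\]
Now use \eqref{press} and the fact that $\cC_k^m$ is $C^1$ across the front.

(b) We have $-\Delta\overline W\ge\frac{\nu^2}4\overline W\ge\overline W^{\,q}$.

(c) Put $s=e^{-\nu(r-R)}$ and $W=c_0(s-s^q/q)$, where $c_0^{q-1}=(q-1)\nu^2$. For $r>R$ we have $s<1$ and $\Delta s\le0$. Hence $-\Delta W\ge c_0(q-1)\nu^2s^q\ge W^q$. Take $\varepsilon_0=c_0(1-1/q)$ and apply (P1).
\end{proof}

\section{Proofs of the main results}

\subsection{Solutions below a given solution}

\begin{proof}[Proof of Theorem \ref{A}]
(i) Fix $0<t_0<T'<T(u_0)$, a bound $K$ for the solution with datum $u_0$ on $[0,T']$, and $\Omega=\Omega_j$. For $\mu\in(0,1]$, let $w_\mu$ solve $w_t=\Delta(w^m)+\mu w^p$ in $\Omega$, with datum $u_0$ and zero boundary values. Then $w_\mu\le w_1\le K$ on $[0,T']$. By (P2), $\phi=w_1(t_0)$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.

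Choose smooth positive functions $\phi_i\ge\phi$, equal to a constant $\varepsilon_i$ near $\partial\Omega$, with $\phi_i\to\phi$ uniformly. On $[0,T'-t_0]$, solve the equation with source $\mu\min\{w,K+1\}^p$, datum $\phi_i$, and boundary values $b'=\mu b^p$, $b(0)=\varepsilon_i$.

For $\mu=1$ these solutions converge uniformly to $w_1(t_0+\cdot)$, by (P2) and uniqueness. So for large $i$ they stay below $K+1$, and by (P1) so do those with $\mu<1$. The truncation is then inactive. The solutions are bounded away from zero, and their data are compatible to all orders. By classical parabolic theory they are smooth in $(x,t,\mu)$.

They also dominate $w_\mu(t_0+\cdot)$. Applying Proposition \ref{key} and letting $t_0\to0$, we get
\[
\mu t\,w_\mu^{p-1}\le\big(1-\mu^{\frac{m-1}p}\big)^{-\frac p{p-m}}\qquad\text{for }0<t\le T'.
\]
For $\mu=\theta^{p-m}$, the function $w(t)=\theta w_\mu(\theta^{m-1}t)$ solves the equation in \eqref{eq1} in $\Omega$, with datum $\theta u_0$. Moreover $t\,w(t)^{p-1}=\mu s\,w_\mu(s)^{p-1}$ with $s=\theta^{m-1}t$. Letting $j\to\infty$ and $T'\to T(u_0)$ gives \eqref{univ}.

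(ii) By (i), $\|u_\theta(t)\|_\infty^{p-1}\le A/(1+t)$ for some $A$. Apply Lemma \ref{time}(a) with this $g$. Then $\Gamma=(1+t)^A$ and $\tau\asymp t^{1+A(m-1)}$ for $t\ge1$, so \eqref{free} gives
\[
\|u_\theta(t)\|_\infty\le C\,t^{A-\alpha(1+A(m-1))}\qquad\text{for }t\ge1 .
\]
As $\alpha\to\frac1{m-1}$, the exponent tends to $-\frac1{m-1}<-\frac1{p-1}$. Hence $\|u_\theta(t)\|_\infty^{p-1}\le C(1+t)^{-1-\eta}$ for some $\eta>0$.

Apply Lemma \ref{time}(a) again, with this integrable $g$. We find
\begin{equation}\label{scat}
u_\theta(t)\le\Gamma(t)S(\tau(t))u_0,\qquad \Gamma(t)\uparrow K<\infty,\qquad t\le\tau(t)\le K^{m-1}t,\qquad \frac{\tau(t)}t\to K^{m-1}.
\end{equation}
By \eqref{bc}, $S(\tau(t))u_0\le KS(K^{m-1}t)u_0=S(t)(Ku_0)$. This proves \eqref{comp}.
\end{proof}

\subsection{The threshold}
Assume \eqref{H}, and let $u_0$ be as in Theorem \ref{B}. By Lemma \ref{bar}(a),
\begin{equation}\label{freecone}
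S(t)(\lambda u_0)\le\cC_1(\cdot,t+1)\qquad\text{if }b=b(\lambda)\text{ is large}.
\end{equation}
So \eqref{free} holds. By Lemma \ref{time}(a), each $u_\lambda$ has compact support on compact subintervals of $[0,T_\lambda)$. Define
\[
\lambda^*=\sup\{\lambda>0:\ T_\lambda=\infty\}.
\]

\begin{lem}\label{crit}
Suppose that, along some sequence of times, $v_\lambda(t_i)\le Ce^{-\nu r}$ and $\|v_\lambda(t_i)\|_\infty\to0$. Then $\lambda<\lambda^*$.
\end{lem}

\begin{proof}
For large $i$ we have $v_\lambda(t_i)\le(C\|v_\lambda(t_i)\|_\infty)^{1/2}e^{-\nu r/2}\le\overline W/2$. By Lemma \ref{time}(b), there is $\lambda'>\lambda$ such that $v_{\lambda'}\le\overline W$ at some time. Then $T_{\lambda'}=\infty$ by Lemma \ref{bar}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: $0<\lambda^*<\infty$.} For small $\lambda$ we have $(\lambda u_0)^m\le\overline W$, so $\lambda^*>0$. For the upper bound we use Kaplan's argument \cite{Kap}. Take a ball containing $\operatorname{supp}u_0$, with first Dirichlet eigenvalue $\Lambda$ and eigenfunction $\psi>0$ of integral one. Then $Y=\int u_\lambda\psi$ satisfies
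\[
Y'\ge\int(u_\lambda^p-\Lambda u_\lambda^m)\psi\ge\tfrac12Y^p-C .
\]
So $T_\lambda<\infty$ for large $\lambda$.

\emph{Step 2: (i), (ii) and the first part of (iii).} Claim (ii) holds by the definition of $\lambda^*$. If $\lambda<\lambda^*$, pick $\lambda'>\lambda$ with $T_{\lambda'}=\infty$ and apply Theorem \ref{A} to the datum $\lambda'u_0$, with $\theta=\lambda/\lambda'$. This gives \eqref{comp}. Inserting \eqref{freecone} into \eqref{scat} gives \eqref{cone}.

Suppose that $u_{\lambda^*}$ is global and tends to zero uniformly. Lemma \ref{bar}(c) gives $v_{\lambda^*}\le Ce^{-\nu r}$ for large $t$, and this contradicts Lemma \ref{crit}.

\emph{Step 3: an energy bound.} Fix $t_0>0$ such that the $u_\lambda$, $\lambda\le\lambda^*$, are uniformly bounded on $[0,t_0]$. Their supports then lie in a fixed ball up to time $t_0$. The second relation in \eqref{en} bounds $\int_0^{t_0}\!\int|\nabla v_\lambda|^2$, and the first then gives $E(v_\lambda(t_0))\le C$.

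For $\lambda<\lambda^*$ the solution has bounded mass and tends to zero uniformly, by (i). Hence $\liminf_{t\to\infty}E(v_\lambda(t))\ge0$, and so
\begin{equation}\label{diss}
\int_{t_0}^\infty D_\lambda(t)\,dt\le C\qquad\text{uniformly for }\lambda<\lambda^* .
\end{equation}
By minimality, $u_\lambda\uparrow u_{\lambda^*}$ as $\lambda\uparrow\lambda^*$, on every time interval on which the $u_\lambda$ are uniformly bounded. By lower semicontinuity, \eqref{diss} also holds for $\lambda^*$ if $T_{\lambda^*}=\infty$.

\emph{Step 4: the second part of (iii).} We adapt Giga's scaling argument \cite{Gi}; see also \cite{Fi}. It suffices to bound $u_\lambda$ uniformly for $\lambda<\lambda^*$. Suppose instead that $K_i=\sup u_{\lambda_i}\to\infty$. The supremum is attained at some $(x_i,t_i)$ with $t_i\ge t_0$. Put
\[
\tilde u_i(y,s)=K_i^{-1}u_{\lambda_i}\big(\exp_{x_i}(K_i^{-\frac{p-m}2}y),\,t_i+K_i^{1-p}s\big),\qquad y\in\mathbb R^N,\ s\in[0,1].
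\]
These functions solve the equation in \eqref{eq1} for rescaled metrics $g_i$. By Rauch's comparison theorem, the $g_i$ converge locally uniformly to the Euclidean metric. We have $0\le\tilde u_i\le1$, and $\tilde u_i(0,s)\ge c$ by \eqref{ut}. By \eqref{diss},
\[
\int_0^1\big\|\partial_s\tilde u_i^{\frac{m+1}2}\big\|_2^2\,ds\le CK_i^{\frac N2(p-m)-p-m}\to0 ,
\]
because $q$ is subcritical. The averages $W_i=\int_0^1\tilde u_i^m\,ds$ satisfy
\[
-\Delta_{g_i}W_i=\int_0^1\tilde u_i^p\,ds+\tilde u_i(\cdot,0)-\tilde u_i(\cdot,1).
\]
The right-hand side is bounded. By the previous estimate, it differs from $W_i^q$ by a term that tends to zero in $L^1_{\rm loc}$. By the De Giorgi--Nash and Caccioppoli estimates, a subsequence of $W_i$ converges locally uniformly to a bounded solution $W\ge0$ of $-\Delta W=W^q$ in $\mathbb R^N$, with $W(0)>0$. No such solution exists for subcritical $q$: see \cite{GiS} for $N\ge3$, while for $N=2$ nonnegative superharmonic functions are constant.
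\end{proof}

\subsection{The threshold solution on hyperbolic space}
From now on $M=\HN$, $N\ge3$, $\nu=N-1$ and $\operatorname{supp}u_0\subset B_{R_0}$.

\begin{lem}\label{lim}
Suppose that $u=u_{\lambda^*}$ is global.
\begin{enumerate}[(a)]
\item There are $R_1$ and $C$ such that $v\le Ce^{-\nu r}$ for all $r\ge R_1$ and $t\ge0$.
\item Let $t_i\to\infty$, and let $u$ be uniformly bounded on the intervals $[t_i-\delta,t_i+\delta]$, for some $\delta>0$. Then a subsequence of $v(t_i)$ converges uniformly to a positive solution $W\in H^1$ of \eqref{ell}.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We first use Alexandrov's reflection. Let $r(x)\ge r(x')+2R_0$. Then $B_{R_0}$ lies in the half-space of points closer to $x'$ than to $x$. In this half-space the mirror image of $u$ has zero datum and the same boundary values as $u$. So $u(x,t)\le u(x',t)$.

Next we use the test function method of \cite{MP}. Let $q'=q/(q-1)$ and $R\ge1$, and let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi=(\cosh r)^{-\nu}\chi(r/R)^{2q'}$. Since $\Delta(\cosh r)^{-\nu}=-\nu N(\cosh r)^{-\nu-2}$, we have
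\[
|\Delta\psi|\le C(\cosh r)^{-\nu}\big((\cosh r)^{-2}+R^{-1}\big)\chi(r/R)^{2q'-2}.
\]
It follows that $\int|\Delta\psi|^{q'}\psi^{1-q'}\le C$, while $\int_{B_R}\psi\asymp\int\psi\asymp R$. By the inequalities of Young and Jensen, $Y=\int u\psi$ satisfies
\[
Y'\ge\tfrac12\int u^p\psi-C\ge cR^{1-p}Y^p-C .
\]
As $u$ is global, $Y\le CR^{1-1/p}$ at all times. Hence $\inf_{B_R}u(t)\le CR^{-1/p}$. By reflection, $u\le CR^{-1/p}$ for $r\ge R+2R_0$. Take $R$ large and apply Lemma \ref{bar}(c) with $t_1=0$.

(b) By (a) and (P2), a subsequence of $v(t_i+s)$ converges uniformly for $|s|\le\delta/2$. The limit $W$ does not depend on $s$, by \eqref{diss}, so it solves \eqref{ell}. It satisfies $W\le Ce^{-\nu r}$, and hence lies in $H^1$ by Caccioppoli's inequality. It is nonzero by Lemma \ref{crit}, and therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Set $\gamma=m/(m-1)$ and $\kappa=\nu/\gamma$, so that $\rho(t)=\kappa^{-1}\log t$. By Theorem \ref{B}(iii), $u$ is global and bounded. Lemma \ref{lim} gives $v\le Ce^{-\nu r}$ on $\HN\times[0,\infty)$. It also shows that every sequence $t_i\to\infty$ has a subsequence along which $v(t_i)\to U_\eta$ uniformly, with $\eta$ in a fixed bounded set. In particular, $v\ge c_1>0$ on $\overline B_1\times[t_1,\infty)$ for some $t_1>0$.

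\emph{Step 1: the free boundary.} Let $G(r)=\int_r^\infty(\sinh s)^{-\nu}ds$. This function is harmonic for $r>0$ and satisfies $|G'|\ge\nu G$. So $X=(c_1G/G(1))^{1/\gamma}$ satisfies $(m-1)X\Delta X=-|\nabla X|^2$ and $|\nabla X|\ge\kappa X$. Put
\[
P=(X-B(t))_+,\qquad B(t)=\frac1{\kappa\nu(t-t_1)} .
\]
Where $P>0$,
\[
mP\Delta P+\gamma|\nabla P|^2=\gamma B\frac{|\nabla X|^2}X\ge\kappa\nu B^2=P_t .
\]
By \eqref{press}, $P^{1/(m-1)}$ is a subsolution of \eqref{pme} in $\{r>1\}$. It vanishes there for $t$ near $t_1$, and it lies below $u$ on $\{r=1\}$. Therefore
\begin{equation}\label{low}
u^{m-1}\ge ce^{-\kappa r}-C/t\qquad\text{in }\HN\times[2t_1,\infty).
\end{equation}
This gives the first inclusion in \eqref{front}.

For $r\ge\rho(t)$ we have $u^{m-1}\le C/t$. Since $p>m$, it follows that $u^{p-1}\le1/t$ in this region for $t\ge t_2$, with $t_2$ large. There $u$ is a subsolution of $w_t=\Delta(w^m)+w/t$. By Lemma \ref{bar}(a), $\cC_m$ is a supersolution of the same equation, and $\cC_m^{m-1}=(\rho(t)+b-r)_+/(\nu t)$.

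For large $b$ we have $u(t_2)\le\cC_m(t_2)$, and $u<\cC_m$ on $\{r=\rho(t)\}$. So $(u-\cC_m)_+$ vanishes near the moving boundary. Kato's and Gronwall's inequalities then give $\int_{\{r>\rho(t)\}}(u-\cC_m)_+=0$ for $t\ge t_2$. This proves \eqref{front}.

\emph{Step 2: an estimate of the energy.} We prove a substitute for the {\L}ojasiewicz--Simon inequality \cite{Si} that allows for the free boundary. For large $t$, let $\xi(t)$ maximize $\int v(t)U_\xi^q$. If $v(t_i)\to U_\eta$, these integrals converge to $\int U_\eta U_\xi^q$, uniformly in $\xi$. The limit vanishes at infinity and, by H\"older's inequality, has its only maximum at $\xi=\eta$.

So $\xi(t)$ stays bounded and, writing $U=U_{\xi(t)}$ and $\phi=v-U$, we have $\|\phi\|_\infty\to0$. The function $\phi$ is orthogonal to the kernel of $Q$, because $\xi(t)$ minimizes $\|\nabla(v-U_\xi)\|_2$. Moreover $v\le CU$. By \eqref{low} there is $L_0$ such that
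\begin{equation}\label{low2}
v\ge cU\qquad\text{wherever }U\ge L_0t^{-\gamma}.
\end{equation}

Put $\cR(\psi)=\int(\nabla v\cdot\nabla\psi-v^q\psi)$. We have $|v^q-U^q-qU^{q-1}\phi|\le o(1)|\phi|$ uniformly as $t\to\infty$. By the Poincar\'e inequality on $\HN$,
\[
\cR(\psi)=Q(\phi,\psi)+o(1)\|\nabla\phi\|_2\|\nabla\psi\|_2 .
\]
Together with \eqref{coer}, this gives, for large $t$,
\begin{equation}\label{R}
|\cR(\psi)|\le C\|\nabla\phi\|_2\|\nabla\psi\|_2,\qquad \|\nabla\phi\|_2^2\le C\big(|\cR(\phi)|+\cR(U)^2\big).
\end{equation}

Let $L\ge L_0$ and $\ell=Lt^{-\gamma}$. The constants $C$ in the rest of this step do not depend on $L$. Split $U=\Theta+\Xi$, with $\Theta=(U-\ell)_+$ and $\Xi=\min\{U,\ell\}$. Then
\[
\|\nabla\Xi\|_2^2=\int U^q\,\Xi\le C\ell .
\]
For a.e.\ $t$ we have $\cR(\psi)=-\int_{\{u>0\}}u_t\psi$ for $\psi=v$, by \eqref{en}. The same holds for $\psi=\Theta$, whose support is a compact subset of $\{u>0\}$ by \eqref{low2}. So for $\psi=\Theta$ and $\psi=v-\Theta$,
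\[
\cR(\psi)^2\le D\int_{\{u>0\}}\psi^2v^{-1/\gamma}.
\]
For $\psi=\Theta$, the integral is at most $C\int U^{1+1/m}\le C$.

For $\psi=v-\Theta=\phi+\Xi$, consider two regions. On $\{U\ge\ell\}$ we have $v^{-1/\gamma}\le C\ell^{-1/\gamma}$, so by the Poincar\'e inequality this region contributes at most $C\ell^{-1/\gamma}(\|\nabla\phi\|_2^2+\ell)$. On $\{U<\ell\}$ we have $\psi=v$, and the contribution is at most
\[
C\int_{\{U<\ell\}}U^{1+1/m}\le C\ell^{1/m}=C\ell^{1-1/\gamma}.
\]
Insert $\phi=(v-\Theta)-\Xi$ and $U=\Theta+\Xi$ into the second inequality of \eqref{R}, and use the first one for $\cR(\Xi)$. We get
\[
\|\nabla\phi\|_2^2\le C\Big[(\ell^{-1/\gamma}D)^{1/2}\big(\|\nabla\phi\|_2+\ell^{1/2}\big)+\ell^{1/2}\|\nabla\phi\|_2+D+\ell\|\nabla\phi\|_2^2\Big].
\]
For small $\ell$, Young's inequality gives $\|\nabla\phi\|_2^2\le C(\ell^{-1/\gamma}D+\ell)$.

Since $U$ is a critical point of $E$ and $v$ is bounded, $|E(v)-E(U)|\le C\|\nabla\phi\|_2^2$. Also $\ell^{-1/\gamma}=L^{-1/\gamma}t$. Fixing $L$ large, we conclude that
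\begin{equation}\label{loj}
|E(v(t))-E(U)|\le\frac t{2\gamma}D(t)+C_Lt^{-\gamma}\qquad\text{for a.e.\ large }t .
\end{equation}

\emph{Step 3: convergence.} The value $E(U)$ does not depend on $\xi(t)$. By \eqref{diss}, $tD(t)\to0$ along a sequence of times at which \eqref{loj} holds. So the monotone function $E(v(t))$ tends to $E(U)$. By \eqref{en} and \eqref{loj}, $J(t)=\int_t^\infty D$ satisfies
\[
J\le-\frac t{2\gamma}J'+Ct^{-\gamma},\qquad\text{that is,}\qquad (t^{2\gamma}J)'\le Ct^{\gamma-1}.
\]
Hence $J\le Ct^{-\gamma}$, and $\int_t^{2t}D^{1/2}\le(tJ(t))^{1/2}\le Ct^{-\frac1{2(m-1)}}$. Summing over dyadic intervals shows that $u(t)^{(m+1)/2}$ converges in $L^2$ at the rate \eqref{rate}. So all the subsequential limits $U_\eta$ coincide, and the convergence is uniform.
\end{proof}

\subsection{The critical exponent}
Let $q=\frac{N+2}{N-2}$, $n=\frac{N-2}2$ and $\varrho=\sinh r$. Let $W=W_\alpha$ be the radial solution of \eqref{ell} with $W(0)=\alpha>0$, and set
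\[
F=-\varrho^{N-1}W'=\int_0^r\varrho^{N-1}W^q .
\]
Since $2N/(q+1)=N-2$, differentiation verifies the Pohozaev identity
\begin{equation}\label{poh}
\varrho^{2-N}F^2-2n\,WF\cosh r-n\varrho^NW^2+\frac2{q+1}\varrho^NW^{q+1}=-nN\int_0^r\varrho^{N-1}W^2\cosh s\,ds .
\end{equation}
At a first zero of $W$ the left-hand side would be nonnegative. So $W$ is positive and decreasing. With $\delta=\alpha^{-1/n}$, continuous dependence for the rescaled equation gives
\begin{equation}\label{bub}
\alpha^{-1}W_\alpha(\delta y)\to\Big(1+\frac{y^2}{N(N-2)}\Big)^{-n}\qquad\text{in }C^1_{\rm loc}([0,\infty))\text{ as }\alpha\to\infty .
\end{equation}

\begin{lem}\label{ode}
If $N\le5$, then $W_\alpha(r_1)\to0$ as $\alpha\to\infty$, for every $r_1\in(0,1]$.
\end{lem}

\begin{proof}
Suppose that $W\ge\ell>0$ on $[0,r_1]$ for arbitrarily large $\alpha$. Put $\beta=\varrho^NW^q/F=\varrho F'/F$. Since $N\le5$, we have $q>2$, and H\"older's inequality gives, for $r\le r_1$,
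\[
\int_0^r\varrho^{N-1}W^2\le CF^{2/q}\varrho^{N(1-2/q)}=C\beta^{1-2/q}W^{2-q}F\le C\ell^{1-q}\beta^{1-2/q}\,WF .
\]
Also $\varrho^NW^{q+1}=\beta WF$. By \eqref{poh}, there is $\eta\in(0,n)$, independent of $\alpha$, such that
\begin{equation}\label{cont}
\beta\le\eta\quad\Longrightarrow\quad nW\le\varrho^{2-N}F\quad\Longrightarrow\quad\beta\le n^{-q}(F/\varrho^n)^{q-1}.
\end{equation}
By \eqref{bub} we can fix $L$ so large that, for large $\alpha$, both $\beta$ and $n^{-q}(F/\varrho^n)^{q-1}$ are less than $\eta$ at $r=L\delta$. Moreover $F(L\delta)\le C\delta^n$.

As long as $\beta\le\eta$, the functions $F/\varrho^\eta$ and $F/\varrho^n$ are nonincreasing. So \eqref{cont} keeps $\beta<\eta$ on all of $[L\delta,r_1]$. Hence $\ell\le W(r_1)\le CF(r_1)\le C\delta^{n-\eta}$, which is false for large $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $T_{\lambda^*}<\infty$, the first claim follows from the continuation property recalled in Section 2.2. Suppose that $T_{\lambda^*}=\infty$ and that $\|u_{\lambda^*}(t_i)\|_\infty\le C$ with $t_i\to\infty$. Then $u_{\lambda^*}$ is uniformly bounded on intervals of fixed length starting at $t_i$. Lemma \ref{lim}(b) produces a positive $H^1$ solution of \eqref{ell}, contrary to Section \ref{ground}.

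Now let $N\le5$ and let $u_0$ be radially nonincreasing. By reflection, so is $u_\lambda(t)$. Fix $T>t_0$, with $t_0$ as in \eqref{diss}. It suffices to bound $v_\lambda(o,t)$ for $t\in[t_0,T]$, uniformly for $\lambda\in[\lambda^*/2,\lambda^*)$. As in \cite{GV}, we count intersections with steady states.

\emph{Step 1: one intersection.} Comparison with $S(t)(\lambda^*u_0/2)$ and interior regularity give $r_0\in(0,1]$ and constants $c_1,C_1$, independent of $\lambda$, such that
\[
v_\lambda\ge c_1\ \text{ on }\overline B_{r_0}\times[t_0,T+1],\qquad \|v_\lambda(t_0)\|_{C^1(\overline B_{r_0})}\le C_1 .
\]
We claim that for $\alpha\ge\alpha_0$, with $\alpha_0>C_1$ large, we have $W_\alpha(r_0)<c_1$, and $|W_\alpha'|>C_1$ wherever $c_1\le W_\alpha\le C_1$. The first property is Lemma \ref{ode}. If the second fails at $r$, then $|W_\alpha'(s)|\le C_1+C_1^qs$ for $s\ge r$. So $W_\alpha(s_1)\ge c_1/2$ for a small $s_1$ independent of $\alpha$, and Lemma \ref{ode} excludes this for large $\alpha$.

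Hence $v_\lambda(t_0)-W_\alpha$ changes sign exactly once on $[0,r_0]$. On $B_{r_0}\times[t_0,T+1]$, the difference $v_\lambda-W_\alpha$ solves a linear uniformly parabolic equation and is positive on the lateral boundary. By Sturm's theorem (see \cite[Chapter IV]{SGKM}), it changes sign at most once at each later time.

Suppose that $v_\lambda(o,t_1)>A\ge\alpha_0$ for some $t_1\in[t_0,T]$. For $\alpha\in[\alpha_0,A]$, the difference at time $t_1$ is positive at both $r=0$ and $r=r_0$, so it is nonnegative in between. By comparison,
\begin{equation}\label{env}
v_\lambda\ge W_\alpha\quad\text{on }B_{r_0}\times[t_1,T+1],\qquad\text{for all }\alpha\in[\alpha_0,A].
\end{equation}

\emph{Step 2: $A$ cannot be large.} Put $\alpha(r)=(\sqrt{N(N-2)}/r)^n$. By \eqref{bub},
\[
r^2W_{\alpha(r)}(r)^{q-1}\to\frac{N(N-2)}4\qquad\text{as }r\to0 .
\]
Fix $H$ with $n^2<H<N(N-2)/4$. For some $r_2\le r_0$ we have $\alpha(r)\ge\alpha_0$ and $W_{\alpha(r)}(r)^{q-1}\ge Hr^{-2}$ whenever $r\le r_2$.

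Since $H$ exceeds Hardy's constant $n^2$, the operator $-\Delta-Hr^{-2}$ has a negative Dirichlet eigenvalue on some Euclidean annulus. Shrinking this annulus, we find an annulus $\mathcal A\Subset B_{r_2}\setminus\{o\}$ in $\HN$ whose first eigenvalue $-\Lambda$ satisfies $(m-1)\Lambda c_1^{(m-1)/m}>1$. Let $\psi>0$ be the corresponding eigenfunction, with integral one, and take $A=\sup_{\mathcal A}\alpha(r)$.

If \eqref{env} holds, then $v_\lambda^q\ge Hr^{-2}v_\lambda$ on $\mathcal A\times[t_1,T+1]$. So $Y=\int_{\mathcal A}u_\lambda\psi$ satisfies
\[
Y'\ge\Lambda\int_{\mathcal A}v_\lambda\psi\ge\Lambda Y^m,\qquad Y(t_1)\ge c_1^{1/m}.
\]
Then $Y$ blows up before time $t_1+1$, although $u_\lambda$ is global. Therefore $v_\lambda\le A$ on $[t_0,T]$, with $A$ independent of $\lambda$. Letting $\lambda\uparrow\lambda^*$ gives $T_{\lambda^*}\ge T$, and $T$ was arbitrary.
\end{proof}

\end{document}
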